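# A Lee–Yang theorem for the complex quartic weight and the poles of parabolic cylinder solutions of Painlevé IV

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hankel determinants of the weight $e^{-N(z^4/4+tz^2/2)}$ are products of Painlevé IV tau functions. They were known not to vanish on compact subsets of the one-cut and two-cut regions when the degree is large. We prove that, in every degree, all suitably scaled zeros lie in the open three-cut region. We classify the zeros, locate them asymptotically, and find their limiting density. We also extend Barhoumi's asymptotics of the orthogonal polynomials to infinity and to the boundary of the two-cut region.

## 1. Introduction

Let $V(z)=z^4/4+tz^2/2$ with $t\in\mathbb C$. For $N>0$ put $w=e^{-NV}$ and $\mu_k=\int_{\mathbb R}z^kw\,dz$. Let $P_n$ be the monic orthogonal polynomials, $h_n=\int_{\mathbb R}P_n^2w\,dz$, $\gamma_n^2=h_n/h_{n-1}$, and $H_n=\det(\mu_{i+j})_{i,j=0}^n$. Define
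$$\tau_d(t,N)=\det(\mu_{i+j})_{0\le i,j\le d,\ \ i\equiv j\equiv d\ (\mathrm{mod}\ 2)},\qquad \tau_{-1}=\tau_{-2}=1 .$$
Then $H_n=\tau_n\tau_{n-1}$ and $h_n=\tau_n/\tau_{n-2}$. Set
$$N_d=d+\tfrac32,\qquad \mathcal Z_d=\{t:\tau_d(t,N_d)=0\}.$$
By scaling, the zero set of $\tau_d(\cdot,N)$ is $\sqrt{N_d/N}\,\mathcal Z_d$.

Let $\mu_t$ be the max–min equilibrium measure of Kuijlaars and Silva [KS]. The function
$$Q(z;t)=\Big(\tfrac12V'(z)-\int\frac{d\mu_t(x)}{z-x}\Big)^2=\tfrac14V'(z)^2-z^2+E(t)$$
is an even sextic. Bleher, Gharakhloo and McLaughlin [BGM, Theorems 1.1, 1.2] determined the open one-, two- and three-cut regions $\mathcal O_1,\mathcal O_2,\mathcal O_3$. On $\mathcal O_1\cup\mathcal O_2$, $Q$ has a multiple zero. On $\mathcal O_3=\mathbb C\setminus\overline{\mathcal O_1\cup\mathcal O_2}$ it has six simple zeros.

Write $y=\zeta+\zeta^{-1}$ with $|\zeta(y)|\ge1$. The two-cut region is
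$$\mathcal O_2=\{\operatorname{Re}t<0,\ \Phi(t)>0\},\qquad \Phi(y)=\tfrac14\operatorname{Re}(\zeta^2-\zeta^{-2})-\log|\zeta| .$$

### Previous results

Barhoumi [B, Theorems 3.2, 3.6] found the asymptotics of $P_n,h_n,\gamma_n^2$ for bounded $|N-n|$, with error $O(1/n)$, on compact subsets of $\mathcal O_2$. He deduced that $H_n\neq0$ on such a set once $n$ exceeds a threshold depending on the set. The corresponding result for $\mathcal O_1$ follows from [BGM]. The extension to closed sets and the analysis of $\mathcal O_3$ are left open in [B, Remark 3.5 and §7].

Bertola and Tovbis [BT] give multi-cut asymptotics under a non-vanishing hypothesis on theta functions. For Airy and rational Painlevé solutions, pole regions have been described in the large-degree limit [BBDY, BB, BM, MR]. Exact pole-free sectors are known for the tritronquée and Hastings–McLeod solutions [CHT, HXZ]. I know of no earlier result giving the sharp zero-free region at finite degree for the quartic weight.

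### New results

**Theorem A.** For every $d\ge0$, $\mathcal Z_d\subset\mathcal O_3$.

There is no condition on the degree. The zero-free set $\overline{\mathcal O_1\cup\mathcal O_2}$ includes the phase boundaries and the critical points $-2$ and $\pm i\sqrt{12}$.

**Corollary.**

1. If $N\ge n+\frac32$, none of $H_0,\dots,H_n$ vanishes on $\overline{\mathcal O_2}$.
2. For every $n\geq1$, all poles of the Painlevé IV solution $x\mapsto\gamma_n^2(2x,1)$ of [B, §4] lie in $\frac12\sqrt{n-\frac12}\,\mathcal O_3\cup\frac12\sqrt{n+\frac12}\,\mathcal O_3$.

Let $\Lambda=(0,\frac12)\times(0,\infty)$. Lemma 2 constructs homeomorphisms $\mathsf t^\pm$ from $\Lambda$ onto the two components of $\mathcal O_3$. At $t=\mathsf t^\pm(\alpha,\beta)$, the integrals of $2\sqrt Q\,dz$ along an outer cut and along a gap are, up to sign, $2\pi i\alpha$ and $2\pi i\beta$.

**Theorem B.**

1. For every $d$, the zeros of $\tau_d(\cdot,N_d)$ are simple. They have a canonical bijective labelling $t^\pm_{j,l}$, with $0\le j\le\lfloor d/2\rfloor$ and $l\ge0$.
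2. As $d\to\infty$,
$$t^\pm_{j,l}=\mathsf t^\pm\Big(\frac{j+1/2}{N_d},\frac{l+1/2}{N_d}\Big)+O(d^{-2}),$$
uniformly while the argument of $\mathsf t^\pm$ stays in a compact subset of $\Lambda$.
3. With $dA$ denoting area, the following convergence holds vaguely on $\mathbb C$:
$$\frac1{d^{2}}\sum_{t\in\mathcal Z_d}\delta_t\longrightarrow\frac{\mathbf 1_{\mathcal O_3}(t)\,dA(t)}{4\int_{\mathbb C}|Q(z;t)|^{-1}dA(z)} .$$

Thus $\bigcup_d\mathcal Z_d$ is dense in $\mathcal O_3$, so Theorem A is sharp.

For the last theorem write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and put $\lambda=\epsilon-\frac12$ and $r=1/\zeta(t)$. Let $\mathrm{He}_m$ be the monic Hermite polynomial for the weight $e^{-Ny^2/4}$. Set
$$\mathcal E=\frac1{n|t|}+\frac{|t|^{n-N}e^{-N\Phi(t)}}{\sqrt n}.$$

**Theorem C.** Fix $C_0,\delta>0$. Let $|N-n|\le C_0$, $t\in\overline{\mathcal O_2}$ and $|t+2|\ge\delta$. If $n$ is large and $\mathcal E$ is small, then $P_n$ exists. For $y=z^2+t$ at distance at least $\delta$ from $[-2,2]$,
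$$P_n(z)=z^\epsilon\,\mathrm{He}_m(y)\Big[\big(1-r/\zeta(y)\big)^{-\lambda}+O(\mathcal E/|y|)\Big].$$
Moreover,
$$h_n=\sqrt{\frac{4\pi}N}\,m!\Big(\frac2N\Big)^m e^{Nt^2/4}(-r)^{-\lambda}\,(1+O(\mathcal E)),$$
$$\gamma_n^2=(1+O(\mathcal E))\times\begin{cases}-nr/N,&n\text{ even},\\-1/r,&n\text{ odd}.\end{cases}$$
All thresholds and constants depend only on $C_0$ and $\delta$.

On the whole unbounded set $\{t\in\mathcal O_2:\operatorname{dist}(t,\partial\mathcal O_2)\ge\delta\}$ we have $\mathcal E=O(1/(n|t|))$. If $N\ge n$, then $\mathcal E=O(n^{-1/2})$ up to and including the boundary. We do not give asymptotics of $P_n$ inside $\mathcal O_3$ or near $t=-2$.

### Method

A zero of $\tau_d$ produces a sextic oscillator. This is the link between degenerate orthogonal polynomials and oscillators used in [BCG]. We classify these oscillators by Nevanlinna's theory, as in [EG, M, MR]. We then cut the plane into ideal triangles and flat bands, which is Thurston's grafting description (see [GM]).

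Theorem A follows by comparing an upper bound $9/2$ for an energy with a lower bound $\sqrt2\pi^2/3=4.65\ldots$. The upper bound is inspired by the estimates of Tanigawa and Dumas for collapsing maps [T, D].

## 2. The equilibrium potential

Give the sectors $S_k=\{|\arg z-k\pi/4|<\pi/8\}$, $k=0,\dots,7$, the **colours**
$$0,1,0,1,0,2,0,2 .$$
Below, $a,b,c$ denote the three colours in some order.

A *tripod map* is a triple $\mathbf v=(v_0,v_1,v_2)$ of nonnegative locally Lipschitz functions on $\mathbb C$, at most one of which is nonzero at each point. Put $\hat v_a=v_a-v_b-v_c$. We call $\mathbf v$ *balanced off a closed set $T$* if
$$\operatorname{div}(\mathbf 1_{T^c}\nabla v_a)=\nu_{ab}+\nu_{ac},$$
where $\nu_{ab}=\nu_{ba}$ are positive Radon measures carried by $\{\mathbf v=0\}$. If $T=\emptyset$, we say *balanced*.

**Lemma 1.** Let $\mathbf u$ be balanced and $\mathbf v$ be balanced off $T$. Put $U=\sum u_a$ and $v=\sum v_a$, and assume $\int_T|\nabla v|^2<\infty$. Suppose that, outside some disc:

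- $u_2=v_2=0$ in the upper half-plane and $u_1=v_1=0$ in the lower half-plane;
- $D=\hat u_0-\hat v_0$ satisfies $D=O(1)$ and $\nabla D=O(|z|^{-2})$.

Then
$$\int_{T^c}\min_\pm|\nabla U\pm\nabla v|^2\,dA\le\frac14\int_T|\nabla v|^2\,dA .$$

*Proof.* Let $W=\sum_a(\hat u_a-\hat v_a)(\nabla u_a-\mathbf 1_{T^c}\nabla v_a)$. Put $\sigma=1$ where $\mathbf u$ and $\mathbf v$ have the same nonzero component, and $\sigma=-1$ elsewhere. We have $\hat v_a+\hat v_b=-2v_c$, and likewise for $\mathbf u$. The product rule therefore gives
$$\operatorname{div}W=(\nabla U-\sigma\nabla v)\cdot(\nabla U-\sigma\mathbf 1_{T^c}\nabla v)+2\sum_{a<b}\big(v_c\,\nu^{\mathbf u}_{ab}+u_c\,\nu^{\mathbf v}_{ab}\big).$$
The sum is nonnegative. Off $T$, the first term is $|\nabla U-\sigma\nabla v|^2$. On $T$, it is at least $-\frac14|\nabla v|^2$.

Outside a disc, $W=D(\nabla D+\mathbf 1_T\nabla\hat v_0)$. Test against a cutoff $0\le\chi_L\le1$ equal to $1$ on $|z|\le L$, supported in $|z|\le2L$, with $|\nabla\chi_L|\le C/L$. By Cauchy–Schwarz,
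$$\int|W\cdot\nabla\chi_L|\le \frac CL+C\Big(\int_{T\cap\{|z|>L\}}|\nabla v|^2\Big)^{1/2}\longrightarrow0 .\qquad\square$$

By [KS, Theorem 2.3], $\mu_t$ is the equilibrium measure of an energy-maximizing contour $\Gamma$ going to infinity in $S_4$ and $S_0$. It is supported on finitely many analytic arcs, across which $\sqrt Q$ changes sign. For a suitable constant,
$$u(z)=\operatorname{Re}V(z)-2\int\log|z-x|\,d\mu_t(x)-\mathrm{const}$$
vanishes on $\operatorname{supp}\mu_t$ and is nonnegative on $\Gamma$. We may take $\Gamma$ simple. Indeed, passing to a subcontour cannot decrease the equilibrium energy, so it leaves the equilibrium measure unchanged.

Let $u_0=\max(u,0)$. Let $u_1$ and $u_2$ be $\max(-u,0)$ restricted to the regions above and below $\Gamma$, respectively. Thus $\hat u_0=u$.

Away from the zeros of $Q$ we have locally $|u|=|\operatorname{Re}\phi|$, where $\phi'=2\sqrt Q$. The two sides of each arc of $Z=\{u=0\}$ have different colours. Off the support this holds because $u$ changes sign. On the support, $u$ is negative on both sides by superharmonicity, and $\Gamma$ separates these sides. Hence $\mathbf u$ is balanced, with $\nu_{ab}=2|Q|^{1/2}|dz|$ on the arcs between colours $a$ and $b$. In particular $\nu_{12}=2\pi\mu_t$.

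### Periods

Regard the sectors as the vertices of an octagon. Call a triangulation *admissible* if it is invariant under $k\mapsto k+4$ and joins only different colours. Its ears can only be at $0$ and $4$. It follows that there are exactly two admissible triangulations, with diagonals
$$\mathcal T^+:\ 71,\,72,\,73,\,36,\,35,\qquad\qquad \mathcal T^-:\ 17,\,16,\,15,\,52,\,53 .$$
In each, the first, third and fifth diagonals are those joining colours $1$ and $2$.

We use the standard strip decomposition of quadratic differentials ([S]; [BS, Proposition 4.9]) in the following form. Let $\mathcal C^\pm$ be the set of polynomials $R=\frac14z^6+O(z^4)$ having a horizontal trajectory ($R\,dz^2>0$) from $S_k$ to $S_{k'}$ for each diagonal $kk'$ of $\mathcal T^\pm$. Such an $R$ has one simple zero in each triangle. Its critical trajectories cut the plane into five strips and eight half-planes. Its five *periods* are the integrals of $2\sqrt R\,dz$ across the strips from zero to zero, signed to have positive imaginary part. They map $\mathcal C^\pm$ biholomorphically onto the product of five upper half-planes.

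For $(\alpha,\beta)\in\Lambda$, let $R\in\mathcal C^\pm$ have periods
$$2\pi i\,(\alpha,\beta,1-2\alpha,\beta,\alpha).\tag{1}$$
Define $\mathsf t^\pm(\alpha,\beta)$ to be twice its $z^4$ coefficient.

**Lemma 2.** For $t=\mathsf t^\pm(\alpha,\beta)$ we have $R=Q(\cdot;t)$. The maps $\mathsf t^\pm$ are homeomorphisms onto the two components of $\mathcal O_3$. The polynomial $Q(\cdot;t)$ has six simple zeros only if $t\in\mathcal O_3$.

*Proof.* By uniqueness, $R$ is even. Its periods are imaginary, so $|\operatorname{Re}\int2\sqrt R\,dz|$, integrated from a zero, is single-valued. The zero set of this function is the tree dual to $\mathcal T^\pm$. Colouring the faces of the tree gives a balanced map $\mathbf v$.

The measure $\Delta\hat v_0=-2\nu_{12}$ has mass $-4\pi$. Hence $2\partial_z\hat v_0=2\sqrt R=V'-2/z+O(z^{-3})$. Lemma 1 with $T=\emptyset$ now gives $R=Q$.

Conversely, suppose $Q$ has six simple zeros. They lie on $\operatorname{supp}\mu_t\subset Z$. The graph $Z$ has no cycle, by the maximum principle. It has six trivalent vertices and eight ends, so it is a tree, dual to an admissible triangulation. A horizontal trajectory crossing one of its edges runs to infinity in the two adjacent faces. Thus $Q\in\mathcal C^\pm$, and its periods are $i$ times the flat lengths of the finite edges. They have the form (1), because $\nu_{12}$ has mass $2\pi$.

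So $\mathsf t^+$ and $\mathsf t^-$ are continuous injections with disjoint images, and together they cover exactly the set where $Q$ has simple zeros. By invariance of domain they are open maps. That set is therefore open. It contains $\mathcal O_3$ and misses $\mathcal O_1\cup\mathcal O_2$, so it equals $\mathcal O_3$. $\square$

## 3. The oscillator attached to a zero

In Sections 3–5, $N=N_d$.

Let $t\in\mathcal Z_d$. There is a polynomial $p\ne0$ of degree at most $d$, with the parity of $d$, orthogonal to $1,z,\dots,z^{d+1}$. Let $C_\pm$ be the entire continuations of
$$\frac1{2\pi i}\int_{\mathbb R}\frac{p(x)w(x)}{x-z}\,dx$$
from the upper and lower half-planes. Then $C_+-C_-=pw$. Rotating the ends of the contour gives
$$C_\pm(z)=\kappa z^{-d-3}+O(z^{-d-5}),\qquad |\arg z\mp\tfrac\pi2|\le\tfrac{9\pi}{16},\tag{2}$$
where $\kappa=-\frac1{2\pi i}\int x^{d+2}pw\,dx$. These expansions may be differentiated. Put
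$$\psi_0=pe^{-NV/2},\qquad\psi_1=-C_+e^{NV/2},\qquad\psi_2=C_-e^{NV/2}.$$
Then $\psi_0+\psi_1+\psi_2=0$.

The Wronskian of $\psi_0$ and $\psi_2$ equals $pC_\pm'-p'C_\pm+NV'pC_\pm$, for either sign. By (2) it is bounded, hence constant. If it vanished, both $C_\pm$ would be multiples of $pw$. Since $pw$ is unbounded on $\arg z=\pm\pi/4$, both would be zero, which is absurd. The constant is therefore nonzero, which forces $\deg p=d$ and $\kappa\ne0$.

The kernel of the matrix defining $\tau_d$ is consequently one-dimensional. So $\partial_t\tau_d$ is a nonzero multiple of $\int x^2p^2w\,dx$, and hence of $\kappa$. Thus the zero $t$ is simple.

Since the Wronskian is a nonzero constant, the $\psi_a$ solve an equation $\psi''=N^2R\psi$ with $R$ entire. Computing $\psi_0''/\psi_0$ and using $N=d+\frac32$ gives
$$R=\tfrac14V'^2-z^2+\mathrm{const}.\tag{3}$$
The solution $\psi_a$ decays in the sectors of colour $a$.

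We use the following form of Nevanlinna's theorem ([N]; see also [EG, EGS]).

> Let $P$ be a sextic with positive leading coefficient. Let $\psi_0,\psi_1,\psi_2$ be pairwise independent solutions of $\psi''=P\psi$ with sum zero, with $\psi_a$ decaying in the sectors of colour $a$. Then $f=-\psi_1/\psi_0$ has no critical points, and $f^{-1}$ has exactly eight singularities. They are logarithmic, one for each sector, and lie over $\infty,0,1$ for the colours $0,1,2$.
>
> Call the components of the preimages of the upper and lower half-planes *cells*. Their adjacency graph, the *line complex*, is a connected trivalent plane graph with properly 3-coloured faces. It has eight unbounded faces, coloured like the sectors. Its bounded faces are 2-gons, and those of colour $a$ correspond to the zeros of $\psi_a$.
>
> Conversely, every such coloured graph arises in this way, and it determines $f$ up to an affine change of variable.

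Merging double edges turns the line complex into a tree with eight ends and vertices of degree 2 or 3. It has six branch vertices, and is dual to a triangulation of the octagon joining only different colours. The chain dual to a diagonal of colours $a,b$ consists of $2s$ cells, $s\geq0$, paired by $s$ zeros of $\psi_c$. The triangulation and the five integers $s$ determine the complex, and these integers may be chosen freely.

**Proof of Theorem B(1).** For $t\in\mathcal Z_d$, parity gives $f(-z)=1-f(z)$. So the triangulation is $\mathcal T^\pm$. Since $\psi_0$ has $d$ zeros, the five integers are
$$(j,\ l,\ d-2j,\ l,\ j).\tag{4}$$
We label the zero $t^\pm_{j,l}$.

Conversely, take the function $f$ given by $\mathcal T^\pm$ and (4). There is a unique affine coordinate in which $P=\frac14N^2z^6+O(z^4)$ and face $k$ corresponds to $S_k$. In particular, different zeros have different labels. The symmetry of the complex gives $f(-z)=1-f(z)$, so $P$ is even.

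The solution $\psi_0$ decays in $S_0$ and $S_4$, so it is even or odd. It has $d$ zeros. Hadamard's theorem gives $\psi_0=pe^{-NV(z;t)/2}$ for some $t$, with $\deg p=d$. Then $P=N^2R$ with $R$ as in (3).

The standard asymptotics of a decaying solution hold in its own sector and the two adjacent ones. Hence $C_+=-\psi_1e^{-NV/2}$ and $C_-=\psi_2e^{-NV/2}$ are $O(z^{-d-3})$ in the closed upper and lower half-planes, respectively. Their difference is $pw$, so they are its Cauchy transforms. Their decay shows that $p$ is orthogonal to $1,\dots,z^{d+1}$. Thus $t\in\mathcal Z_d$. $\square$

## 4. Proof of Theorem A

Fix $t\in\mathcal Z_d$.

### Triangles and bands

In each of the six branch cells, take the preimage of the hyperbolic ideal triangle with vertices $0,1,\infty$. Let $T$ be the union of these six triangles. Its complement consists of thirteen *bands*, one for each diagonal and each side of the octagon.

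On a band of colours $a,b$, choose a branch
$$\eta=\log(\psi_b/\psi_a).$$
The ratio $\psi_b/\psi_a$ maps each full cell of the band onto a half-plane, and each adjoining piece of a branch cell onto a quadrant. So $\eta$ maps a diagonal band conformally onto a horizontal strip of width
$$\theta=(2s+1)\pi\ge\pi.\tag{5}$$
It maps a side band onto a half-plane with horizontal boundary.

Define a tripod map $\mathbf v$ as follows.

- On a band of colours $a,b$, put $v_a=\log^+|\psi_b/\psi_a|$, $v_b=\log^+|\psi_a/\psi_b|$ and $v_c=0$.
- On $T$, put $v_a=\log^+|\operatorname{Im}(\psi_b/\psi_a)|$ for each $a$. This does not depend on the choice of $b\ne a$.

In a triangle, the sets $\{v_a>0\}$ are the three disjoint cusps cut off by mutually tangent horocycles. On the side $ab$ the ratio $\psi_b/\psi_a$ is imaginary, so the two definitions agree there.

In a band, $\nabla v_a$ is tangent to the boundary. Hence $\mathbf v$ is balanced off $T$, with $\nu_{ab}=|d\eta|$ on the segments $\operatorname{Re}\eta=0$. Each cusp has Dirichlet energy $\int_0^1\int_1^\infty y^{-2}\,dy\,dx=1$. Therefore $\int_T|\nabla v|^2=18$.

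On each band define the holomorphic function
$$G=4N^2Q\,(dz/d\eta)^2 .$$

**Lemma 3.** At the ends of each strip, $G=1+O(|\eta|^{-3/2})$. The same holds in each half-plane band far from its boundary. Moreover,
$$\sum_{\text{bands}}\int\min_\pm|\sqrt G\pm1|^2\,dA(\eta)\le\frac92 .\tag{6}$$

*Proof.* In the respective sectors of (2),
$$\log(\psi_b/\psi_0)=NV-2N\log z+\mathrm{const}+O(z^{-2}),\qquad b=1,2.\tag{7}$$
The real part is $Nu+\mathrm{const}+O(|z|^{-2})$.

Consider the far part of the sector between the rays $\arg z=k\pi/4$ and $(k+1)\pi/4$, enlarged by $\pi/32$ on both sides. There (7) is univalent, and its image contains a half-plane with horizontal boundary. The preimage of this half-plane is an infinite chain of cells in the side band $(k,k+1)$. Thus every point with $|z|$ large lies either in such a chain or within angle $\pi/32$ of one of the eight rays.

In the second case, let $a$ be the colour of the ray. Then $|\psi_b/\psi_a|\ge e^{c_0|z|^4}$ for both $b\neq a$, with $c_0>0$. The point lies in a small neighbourhood of the corresponding logarithmic singularity. So it lies in a cusp of colour $a$, or in a band having $a$ as one of its colours. Since $\psi_b/\psi_a+\psi_c/\psi_a=-1$, the function $v_a$ and its gradient agree with $\log|\psi_b/\psi_a|$ and its gradient up to exponentially small errors, for either $b$.

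In both cases, (7) gives the estimates on $G$ and verifies the hypotheses of Lemma 1 for $N\mathbf u$ and $\mathbf v$. That lemma, with conformal invariance of the Dirichlet integral, gives (6). $\square$

### The cost of a sign change

**Lemma 4.** Let $g$ be holomorphic in a horizontal strip of width $\theta$, with $g=\pm1+O(|\eta|^{-3/2})$ as $\operatorname{Re}\eta\to\pm\infty$. Then
$$\int\min_\pm|g\pm1|^2\,dA\ge\frac{\sqrt2}3\,\theta^2 .$$

*Proof.* Rescale to the strip $|y|<1$, where $\eta=x+iy$. The integrand is $(|\operatorname{Re}g|-1)^2+(\operatorname{Im}g)^2$. Write $g(x)=X(x)+iY(x)$ on the real axis, and put $K(y)=\frac3{2|y|}-1>0$. We claim that
$$\iint(\operatorname{Im}g)^2\ \ge\ \iint K(y)\,(\operatorname{Re}g-X(x))^2+\frac23\int X'^2 .\tag{8}$$

Put $\hat X=\widehat{X'}/(ik)$. The Fourier transforms in $x$ of $\operatorname{Re}g-X$ and $\operatorname{Im}g$ are, respectively,
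$$\hat X(\cosh ky-1)-i\hat Y\sinh ky,\qquad i\hat X\sinh ky+\hat Y\cosh ky .$$
The cross terms in their squared moduli are odd in $y$. By Plancherel's theorem, (8) follows from the two inequalities
$$\int_0^1\big[\sinh^2ky-K(\cosh ky-1)^2\big]dy\ge\frac{k^2}3,\qquad\int_0^1\big[\cosh^2ky-K\sinh^2ky\big]dy\ge0 .\tag{9}$$

To prove them, note that for $j\ge1$,
$$\int_0^1(K-1)y^{2j}\,dy=\frac{3-2j}{4j(2j+1)} .$$
This equals $\frac1{12}$ for $j=1$, equals $-\frac1{40}$ for $j=2$, and is negative for all $j\geq2$.

The Taylor series of $(\cosh s-1)^2$ has nonnegative coefficients and starts at $s^4$. So the first integral in (9) is at least its value with $K$ replaced by $1$. That value is $\int_0^12(\cosh ky-1)\,dy\ge k^2/3$.

The series $\sinh^2s=s^2+s^4/3+\cdots$ also has nonnegative coefficients. So the second integral is at least $1-k^2/12+k^4/120>0$. This proves (8).

Pointwise, by Cauchy–Schwarz,
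$$(|\operatorname{Re}g|-1)^2+K(\operatorname{Re}g-X)^2\ge\frac K{1+K}(|X|-1)^2,\qquad\frac K{1+K}=1-\frac23|y| .$$
Together with (8), this bounds the integral in the lemma from below by
$$\frac43\int(|X|-1)^2+\frac23\int X'^2\ \ge\ \frac{4\sqrt2}3\int\big|1-|X|\big|\,|X'|\,dx\ \ge\ \frac{4\sqrt2}3 .$$
The last step holds because $X$ runs from $-1$ to $1$. This is the assertion for $\theta=2$. $\square$

### Counting the zeros of $Q$

Consider a simple curve running from one end of a band to the other and avoiding the zeros of $Q$. Call it *good* if a continuous branch of $\sqrt G$ along it has the same limit at both ends.

Every band contains a good curve.

- In a half-plane, take a horizontal line far from the boundary.
- If a strip contains a zero of $G$ of odd order, take two curves that differ only by passing on opposite sides of this zero. One of them is good.
- Otherwise $\sqrt G$ is holomorphic in the strip. If its two limits were opposite, Lemma 4 and (5) would give an energy of at least $\sqrt2\pi^2/3>9/2$. This contradicts (6).

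Choose one good curve in each band. Each triangle is surrounded by three of them, and the six regions so enclosed are disjoint.

Near the ray of a sector of colour $a$, call the branch of $2N\sqrt Q$ asymptotic to $(\log(\psi_b/\psi_a))'$ *outward*. This does not depend on $b\neq a$. Along a good curve from colour $a$ to colour $b$, the outward branch continues to minus the outward branch, because $\log(\psi_b/\psi_a)=-\log(\psi_a/\psi_b)$.

Going round one of the six regions therefore multiplies $\sqrt Q$ by $(-1)^3$. So each region contains a zero of $Q$. Since $\deg Q=6$, all its zeros are simple, and Lemma 2 gives $t\in\mathcal O_3$. $\blacksquare$

## 5. Proof of Theorem B(2) and B(3)

**Location of the zeros.** Let $(\alpha,\beta)=(j+\frac12,l+\frac12)/N$ lie in a compact subset of $\Lambda$. By (4) and (5), the strip widths are $2\pi N(\alpha,\beta,1-2\alpha,\beta,\alpha)$. All are comparable to $N$.

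On a band, the inverse function $z(\eta)$ extends univalently to the union of its domain with the two half-planes $\operatorname{Re}\eta\gtrless0$. Indeed, each of the discs $|\psi_b/\psi_a|\gtrless1$ contains only one singular value. So the logarithmic tract over it is a universal cover of the punctured disc. The images of the two half-planes and of the segment between them are disjoint, since $|\psi_b/\psi_a|=e^{\operatorname{Re}\eta}$.

The chain rule for the Schwarzian derivative gives
$$4N^2R\,(dz/d\eta)^2=1+2\{z,\eta\}.$$
The Kraus–Nehari inequality says that $|\{z,\eta\}|\le6/\varrho^2$ at the centre of a disc of univalence of radius $\varrho$. Hence
$$2N\sqrt R\,dz=\pm\big(1+O((N+|\operatorname{Re}\eta|)^{-2})\big)\,d\eta.\tag{10}$$
This holds on the middle half of each strip, in each half-plane at distance at least $N$ from its boundary, and wherever $|\operatorname{Re}\eta|\ge N$.

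On the middle half of a strip, a primitive of (10) is $\pm\eta+O(1/N)$. So a horizontal trajectory of $R\,dz^2$ runs the full length of the strip. Thus $R\in\mathcal C^\pm$.

Fix a strip of width $\theta$. Form a loop around its two triangles from horizontal lines in the four neighbouring bands. Choose the lines where (10) holds, at distances $s_1,\dots,s_4$ from the triangles. Close the loop along level curves $v=L$, and let $L\to\infty$. The loop surrounds the two zeros of $R$ that define the period of this strip.

In the integral of $\pm d\eta$, the horizontal parts cancel and the cusp crossings tend to zero. The vertical parts add up to
$$\pm i\big[(s_4+\theta+s_1)-(s_1+s_2)+(s_2+\theta+s_3)-(s_3+s_4)\big]=\pm2i\theta .$$
The error in (10) contributes $O(1/N)$. So the periods of $R$ differ from (1) by $O(N^{-2})$. The inverse period map is holomorphic, and by (3) the $z^4$ coefficient of $R$ is $t/2$. This proves B(2).

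**Zeros in a bounded set have $l=O(N)$.** First, $E(t)$ is bounded on bounded subsets of $\mathcal O_3$. Otherwise, rescaling $z$ by $|E|^{1/6}$ would show that all distances between zeros of $Q$ in the metric $2|Q|^{1/2}|dz|$ tend to infinity. But the middle edge of $Z$ has length less than $2\pi$. The finite edges of $Z$ are geodesics of this metric, and hence minimize length [S]. So their lengths are bounded as well.

Now take a strip of large width $\theta$. By (6) and the mean value inequality, $G=1+O(1/\theta)$ on its middle half. There $N|u|=|\operatorname{Re}\phi|$ with $d\phi/d\eta=\sqrt G$. So $Z$ crosses the middle half along an arc of $\phi$-length at least $\theta/4$. This arc separates the faces of two non-adjacent sectors, so it lies in a finite edge. Hence $\theta=O(N)$.

Among the labels with $l=O(N)$, only $O(\delta N^2+N)$ have $(\alpha,\beta)$ within $\delta$ of $\partial\Lambda$. So B(2) shows that the counting measures converge to the sum of the images of $d\alpha\,d\beta$ under $\mathsf t^+$ and $\mathsf t^-$.

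**The density.** Put $x=z^2$ and consider the elliptic curve $Y^2=xQ$. The derivatives of $2\sqrt Q\,dz$ with respect to $E$ and $t$ are
$$\omega_E=\frac{dx}{2Y},\qquad \omega_t=\tfrac12x(x+t)\,\omega_E .$$
At the two points at infinity, $\omega_E\sim\pm x^{-2}dx$ and $\omega_t=\pm\frac12(1+O(x^{-2}))\,dx$.

Let $a_E,a_t$ and $b_E,b_t$ be their integrals over the edges defining $\alpha$ and $\beta$. These are half-periods for a homology basis. Riemann's bilinear relation gives $a_tb_E-b_ta_E=\pm\pi i/2$. Eliminating $dE$ from
$$2\pi i\,d\alpha=a_t\,dt+a_E\,dE,\qquad 2\pi i\,d\beta=b_t\,dt+b_E\,dE$$
gives $dt=\pm4(b_E\,d\alpha-a_E\,d\beta)$.

The area of the curve in the metric $|\omega_E|$ is $4|\operatorname{Im}(\bar a_Eb_E)|=\int_{\mathbb C}|Q|^{-1}dA(z)$. Therefore $dA(t)=4\big(\int_{\mathbb C}|Q|^{-1}dA\big)\,d\alpha\,d\beta$. This proves B(3). $\blacksquare$

## 6. The two-cut region

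Write $\zeta(t)=-e^{\rho+i\vartheta}$. Then $\Phi(t)=\frac12\sinh2\rho\cos2\vartheta-\rho$, and $|\vartheta|<\pi/4$ on $\overline{\mathcal O_2}$.

**Proof of the Corollary.** On $\overline{\mathcal O_2}\setminus\{-2\}$ we have $\partial_s\Phi(st)|_{s=1}=\sinh2\rho\cos2\vartheta>0$. So $s\overline{\mathcal O_2}\subset\overline{\mathcal O_2}$ for $s\ge1$. Part 1 now follows from Theorem A by scaling. Part 2 follows from Theorem A and $\gamma_n^2=\tau_n\tau_{n-3}/(\tau_{n-1}\tau_{n-2})$. $\square$

**Proof of Theorem C.** By conjugation, assume $\operatorname{Im}t\ge0$. Below, $c_0>0$ and $C$ depend only on $C_0$ and $\delta$.

The hypotheses give $\rho\ge c_0$. So $|r|\le e^{-c_0}$ and $|r|\asymp1/|t|$. Along the ray $t-s$, $s\geq0$, the quantity $\rho$ increases, $|\vartheta|$ does not increase, and $\partial_s\Phi=\sinh\rho\cos\vartheta$. Hence
$$\Phi(t-s)\ge\Phi(t)+c_0|t|s .\tag{11}$$
This also shows that $\Phi(t)\ge c_0|t|$ at distance at least $\delta$ from $\partial\mathcal O_2$, which gives the bound $\mathcal E=O(1/(n|t|))$ stated in Section 1.

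*Step 1: reduction to a Gaussian weight.* Substitute $y=z^2+t$ and deform the contour. For any polynomial $F$,
$$\int_{\mathbb R}z^{2\epsilon}F(y)\,w\,dz=e^{Nt^2/4}(-r)^{-\lambda}\int_{\mathcal L}F(y)\,\omega(y)\,e^{-Ny^2/4}\,dy .\tag{12}$$
Here $\omega(y)=(-r)^\lambda(y-t)^\lambda$, with $\arg(y-t)\in[-\pi,0]$. The contour $\mathcal L$ is the ray from $t$ to $t-\infty$, followed by $\mathbb R$. On $[-2,2]$,
$$\omega=(1-r\zeta)^\lambda(1-r/\zeta)^\lambda .\tag{13}$$
Since $|\lambda|=\frac12$, we have $|\arg\omega|\le\arcsin|r|$ there, and so $\operatorname{Re}\omega\ge c_0$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ near $[-2,2]$ and supported in a small fixed neighbourhood of this interval. Put $\tilde\omega=1+\chi(\omega-1)$. Then $\operatorname{Re}\tilde\omega\ge c_0$ on $\mathbb R$, and $\|\tilde\omega-1\|_{C^4}=O(|r|)$.

*Step 2: Hermite estimates.* Let $q_k$ be the orthonormal polynomials for $e^{-Ny^2/4}$. They satisfy $yq_k=a_{k+1}q_{k+1}+a_kq_{k-1}$ with $a_k=\sqrt{2k/N}$. Put $a_k=0$ for $k<0$. Then
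$$|a_k-1|\le C(1+|k-m|)/n,\qquad k\in\mathbb Z.\tag{14}$$

Let $y$ stay a fixed distance from $[-2,2]$. The vector $\mathbf q=(q_{m-j}(y)/q_m(y))_{j=1}^m$ solves $(y-J_m)\mathbf q=(a_m,0,\dots,0)$. Here $J_m$ is a real symmetric Jacobi matrix of norm at most $2+O(1/n)$. By (14), the vector $(\zeta^{-j})_{j=1}^m$ solves the same system up to $O(1/n)$. Thus
$$\|\mathbf q-(\zeta^{-j})\|_2\le\frac C{n|y|}.\tag{15}$$

The exterior Plancherel–Rotach formula (see [DKMVZ]) gives $|\mathrm{He}_m(y)|\asymp|\zeta^me^{N/(4\zeta^2)}|$, uniformly for such $y$. The squared norm of $\mathrm{He}_m$ is $\sqrt{4\pi/N}\,m!\,(2/N)^m\asymp e^{-N/2}$. With (15), this yields
$$\sum_{k\le m}|q_k(y)|^2\,|e^{-Ny^2/4}|\le C|\zeta|^{2m-N}e^{-N\Phi(y)}.\tag{16}$$

*Step 3: the Gram matrix.* Let $M=\big(\int_{\mathcal L}q_jq_k\,\omega\,e^{-Ny^2/4}dy\big)_{j,k=0}^m$. By (11) and (16), the ray contributes to $M$ a matrix of norm at most
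$$C|t|^{2m-N-\lambda}(n|t|)^{-1-\lambda}e^{-N\Phi(t)}\le C\mathcal E .$$
On the part of $\mathbb R$ where $\chi\neq1$, we have $\Phi(y)\ge c_0y^2$ and
$$|\omega-\tilde\omega|\le C|r|\,y^2\,(1+|y-t|^{-1/2}).$$
The last bound follows from $\omega=(1-ry+r^2)^\lambda$, by treating $|ry|\le\frac14$ and $|ry|>\frac14$ separately. So replacing $\omega$ by $\tilde\omega$ on $\mathbb R$ costs $O(|r|e^{-c_0n})$.

Let $J$ be the self-adjoint Jacobi operator on $\ell^2(\mathbb Z)$ with off-diagonal entries $a_k$. Let $\Pi$ be the projection onto the indices $0,\dots,m$. We have shown that
$$M=\Pi\,\tilde\omega(J)\,\Pi+O(\mathcal E).$$
For small $\mathcal E$, the Hermitian part of $M$ is therefore at least $c_0/2$. So $M$ and its leading blocks have uniformly bounded inverses. Applying this for $n$ and $n-1$ gives $H_nH_{n-1}\neq0$.

*Step 4: solving the linear system.* Identify the basis vector $\mathbf e_k$ with $\zeta^{k-m}$ on the unit circle. Let $J_0$ be multiplication by $\zeta+\zeta^{-1}$, and put $F_0=(1-r/\zeta)^{-\lambda}$.

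By (14), $\|(J-J_0)F\|\le Cn^{-1}\|F\|_{W^{1,2}}$. Duhamel's formula then gives
$$\|(e^{isJ}-e^{isJ_0})F_0\|\le C(1+s^2)/n .$$
The Fourier transform of $\tilde\omega-1$ is $O(|r|(1+|s|)^{-4})$. Integrating against it and using (13),
$$\tilde\omega(J)F_0=\tilde\omega(J_0)F_0+O(|r|/n)=(1-r\zeta)^\lambda+O(|r|/n).$$
Also $\|F_0-\Pi F_0\|=O(|r|^m)$ and $\Pi(1-r\zeta)^\lambda=\mathbf e_m$. Hence $M\Pi F_0=\mathbf e_m+O(\mathcal E)$, and so
$$\mathbf x:=M^{-1}\mathbf e_m=\Pi F_0+O(\mathcal E),\qquad x_m=1+O(\mathcal E).$$

The polynomial $x_m^{-1}\sum_kx_kq_k$ has the leading coefficient of $q_m$. It is orthogonal on $\mathcal L$ to all lower degrees, and its pairing with itself is $1/x_m$. Now (15) gives the formula for $P_n$, and (12) gives the formula for $h_n$. Taking the ratio $h_n/h_{n-1}$ gives $\gamma_n^2$. $\blacksquare$
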